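\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\isat}{\mathsf{isat}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\oneone}{1{\leftrightarrow}1}
\newcommand{\twotwo}{2{\leftrightarrow}2}
\newcommand{\fish}{{\ltimes}}
\newcommand{\col}[2]{\textnormal{\textsc{approximate-coloring}}(#1,#2)}
\newcommand{\almost}{\textnormal{\textsc{almost-3-coloring}}}

\begin{document}

\title{\bf Conditional Hardness for Approximate Coloring:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the three hardness results of Dinur,
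Mossel and Regev: for coloring almost $3$-colorable graphs from the Unique Games
conjecture, for $4$-colorable graphs from the $2$-to-$1$ conjecture, and for
$3$-colorable graphs from their fish-shaped conjecture. As in their work, the
negative instances have no independent set of relative size $\eps$, for any
fixed $\eps>0$.

Our proof rests on a change of variables that turns two sets with no edges
between them into two subsets of a grid at $\ell_\infty$ distance at least $2$.
Such sets are nearly separated by a function of boundedly many coordinates. One
argument covers all three results, and it needs no noise stability bound,
Gaussian space or spectral gap.
\end{abstract}

\section{Introduction}

Let $\chi(G)$ denote the chromatic number of a graph $G$. For constants
$3\le q<Q$, the problem $\col qQ$ asks to tell graphs with $\chi(G)\le q$ from
graphs with $\chi(G)\ge Q$. In its relative $\almost_\eps$, an $\eps$ fraction
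of the vertices may stay uncolored (see Section~\ref{sec:problems}). This paper
gives a new proof of the following theorem.

\begin{theorem}[Dinur, Mossel and Regev \cite{DMR}]\label{thm:main}
Fix $0<\eps<1/4$.
\begin{enumerate}
\item[(a)] Under the Unique Games conjecture, $\almost_\eps$ is NP-hard.
\item[(b)] Under the $2$-to-$1$ conjecture, $\col qQ$ is NP-hard for all $4\le q<Q$.
\item[(c)] Under the $\fish$ (``fish'') conjecture, $\col qQ$ is NP-hard for all $3\le q<Q$.
\end{enumerate}
In (b) and (c), the negative instances may also be required to have no
independent set of relative size $\eps$. In (a) and (b), the formally weaker
$\oneone$ and $\twotwo$ conjectures suffice.
\end{theorem}

Guruswami and Sandeep \cite{GS} extended the reduction to $d$-to-$1$ games and,
using \cite{KOWZ}, reached $q=3$ for the gap in chromatic number. Recent
preprints prove the hardness of $4$-to-$1$ games \cite{FMW} and of $2$-to-$1$
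games \cite{OAI2} with perfect completeness, so the reduction is now a step in
unconditional proofs. A further preprint of OpenAI \cite{OAI3} obtains the
conclusion of (c), with the bound on independent sets, from ordinary
label-cover. That result is stronger than Theorem~\ref{thm:main}. Its proof uses
a different, multilayered construction, and on top of a junta theorem it needs an
alignment lemma based on minimax and Ramsey arguments.

\paragraph{Constructions:}
The graphs are essentially those of \cite{DMR}. Every vertex of a label-cover
instance with $R$ labels becomes a gadget $[q]^R$, where $[q]=\{0,\ldots,q-1\}$.
Points $x,y$ of two neighboring gadgets are joined if $x_a\ne y_b$ for every
pair of labels $(a,b)$ that the constraint allows. The difficulty lies in
soundness, where a large independent set must be decoded into short lists of
labels.

\paragraph{Conjectures:}
We start from the same three conjectures as \cite{DMR}, recalled in
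Section~\ref{sec:lc}. Two of them follow from the conjectures of Khot
\cite{Khot}; Appendix~\ref{app:khot} proves this with a single transformation.

\paragraph{Techniques:}
Soundness is derived in \cite{DMR} from a sharp noise stability inequality. Its
proof combines the invariance principle \cite{MOO} with Borell's theorem
\cite{Borell}. A second argument finds a coordinate that is influential for both
functions, and a third handles $\fish$ constraints. De, Mossel and Neeman
\cite{DMN} later replaced the two imported theorems by an induction, which uses
hypercontractivity and the Hessian of the Gaussian quadrant probability.

We avoid noise stability altogether. To see how, list the ordered pairs of
distinct colors in $[3]$ so that only one entry changes at each step:
\[
\begin{array}{c|cccccc}
z    &0&1&2&3&4&5\\ \hline
X(z) &0&2&2&1&1&0\\
Y(z) &1&1&0&0&2&2
\end{array}
\]
Then $X(z)\ne Y(z')$ whenever $|z-z'|\le1$. Take two subsets of $[3]^n$ with no
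edges between them, and pull them back to the grid $[6]^n$, one through $X$ and
the other through $Y$. The resulting sets are at $\ell_\infty$ distance at least
$2$. A truncated distance function separates them and has bounded total
influence, so by Friedgut's theorem \cite{Friedgut} it essentially depends on
few coordinates. The other two constraint types need only a different table. We
include the proof of Friedgut's theorem, together with that of the fourth moment
inequality behind it.

Several ingredients come from earlier work. The separation of sets at positive
$\ell_\infty$ distance by a junta is due to Austin \cite{Austin}, who also noted
a resemblance to an argument on independent sets in graph powers \cite{DFR}; see
\cite{BEFKS} for junta theorems on grids. The idea of applying Austin's theorem
to the distance from an independent set is taken from \cite{OAI3}, where the
graph is defined by a metric from the outset. Friedgut's theorem was used
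earlier, through monotone families, in reductions with imperfect completeness
\cite{DS,KR,DKPS}. Our contribution is the change of variables that brings the
graphs of \cite{DMR} within reach of these tools, and the resulting decoding for
all three constraint types.

The sharp inequality \cite[Theorem~3.1]{DMR} plays no part in our proof. Since
it is of independent interest, Appendix~\ref{app:noise} gives it a short proof
too, by a refinement of the method of \cite{DMN}.

\paragraph{Future work:}
Our lists have size $\exp(O(\eps^{-4}))$. This is immaterial for constant $Q$,
but it does not recover the bounds of Dinur and Shinkar \cite{DSh} for growing
$Q$. It would be interesting to get lists of polynomial size by a similar
argument, and to extend it to sets that span few edges.

\section{Preliminaries}

\subsection{Coloring problems}\label{sec:problems}

The problem $\col qQ$ was defined above. In $\almost_\eps$, the positive
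instances are the graphs with a $3$-colorable induced subgraph on at least a
$1-\eps$ fraction of the vertices. The negative instances are those whose
independent sets all have relative size at most $\eps$. Note that the latter
condition implies $\chi(G)\ge1/\eps$.

\subsection{Functions on product spaces}

Expectations and norms on $[q]^n$ refer to the uniform measure. For
$f:[q]^n\to\R$ and $J\subseteq\{1,\ldots,n\}$, let $f_J$ be the average of $f$
over the coordinates outside $J$. The map $f\mapsto f_J$ is an orthogonal
projection, and $(f_J)_I=f_{I\cap J}$. We write $D_if=f-\E_{x_i}f$.

Fix an orthonormal basis $\alpha_0=1,\alpha_1,\ldots,\alpha_{q-1}$ of the
functions on $[q]$, and expand $f$ in the products $\prod_i\alpha_{s_i}(x_i)$,
$s\in[q]^n$. The \emph{support} of such a term is $\{i:s_i\ne0\}$, and its
\emph{degree} is the size of the support. Thus $f_J$ consists of the terms
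supported inside $J$, and $D_if$ of those whose support contains $i$. Let
$f^{\le r}$ be the sum of the terms of degree at most $r$.

The next three lemmas are standard. For the first two we follow the usual
proofs (see \cite{OD}).

\begin{lemma}[Bonami \cite{Bonami}]\label{lem:bonami}
Let $K=16q$. If $g:[q]^n\to\R$ has degree at most $r$, then
$\E g^4\le K^r(\E g^2)^2$.
\end{lemma}

\begin{proof}
We use induction on $n$; if $n=0$ or $r=0$, then $g$ is constant. Write $g=e+h$
with $e=\E_{x_n}g$ and $h=D_ng$. Since $\E e^3h=0$ and $4eh^3\le2e^2h^2+2h^4$,
\[
\E g^4\le\E e^4+8\,\E e^2h^2+3\,\E h^4 .
\]
For fixed $x_n$, the function $h$ has degree at most $r-1$. Put
$v=\E[h^2\mid x_n]$, a nonnegative function on $[q]$, so that
$\E v^2\le q(\E v)^2$. Cauchy--Schwarz and the induction hypothesis, applied for
each $x_n$, give
\[
\E g^4\le K^r(\E e^2)^2+8K^{r-1/2}\,\E e^2\,\E v+3qK^{r-1}(\E v)^2
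\le K^r(\E e^2+\E v)^2=K^r(\E g^2)^2.\qedhere
\]
\end{proof}

\begin{lemma}[Friedgut \cite{Friedgut}]\label{lem:junta}
For all $q$ and $C,\eta>0$ there is a $k$ with the following property. If
$f:[q]^n\to[0,1]$ satisfies $\sum_i\|D_if\|_1\le C$, then $\|f-f_J\|_2\le\eta$
for some $J$ with $|J|\le k$.
\end{lemma}

\begin{proof}
Let $r=\lceil2C/\eta^2\rceil$, $c_i=\|D_if\|_1$ and $g_i=(D_if)^{\le r}$. Take
$J=\{i:c_i\ge r^{-2}K^{-r}\}$, so that $|J|\le Cr^2K^r$. As $|D_if|\le1$,
H\"older's inequality and Lemma~\ref{lem:bonami} give
\[
\|g_i\|_2^2=\E[g_i\,D_if]\le\|g_i\|_4\|D_if\|_{4/3}\le K^{r/4}\|g_i\|_2\,c_i^{3/4}.
\]
Hence $\|g_i\|_2^2\le K^{r/2}c_i^{3/2}\le c_i/r$ for $i\notin J$. A term of
$f-f_J$ of degree at most $r$ occurs in some $g_i$ with $i\notin J$. A term of
higher degree occurs in more than $r$ of the functions $D_if$. Therefore
\[
\|f-f_J\|_2^2\le\sum_{i\notin J}\|g_i\|_2^2+\frac1r\sum_i\|D_if\|_2^2
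\le\frac{2C}r\le\eta^2.\qedhere
\]
\end{proof}

The third lemma will supply the lists of labels. It is an energy increment
argument, as in the weak regularity lemma \cite{FK}.

\begin{lemma}\label{lem:list}
For all $f:[q]^n\to[0,1]$ and $k,\eta>0$, there is a set $L$ of at most
$k/\eta^2$ coordinates such that $\|f_I-f_{I\cap L}\|_2\le\eta$ for every $I$
with $|I|\le k$.
\end{lemma}

\begin{proof}
Let $L$ maximize $\|f_L\|_2^2-\eta^2|L|/k$. Comparison with the empty set gives
$|L|\le k/\eta^2$. Comparison with $L\cup I$ gives
$\|f_{L\cup I}-f_L\|_2^2=\|f_{L\cup I}\|_2^2-\|f_L\|_2^2\le\eta^2$. Finally,
$f_I-f_{I\cap L}$ is the projection $(f_{L\cup I}-f_L)_I$.
\end{proof}

\section{An Inequality for Separated Sets}

Call $A,B\subseteq[M]^n$ \emph{separated} if $\max_i|a_i-b_i|\ge2$ for all
$a\in A$ and $b\in B$. The result of this section says that separated sets stay
nearly disjoint after averaging over all but a few coordinates. It is a discrete
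form of a statement sketched in the introduction of \cite{Austin}.

\begin{theorem}\label{thm:sep}
For all $M$ and $\eta>0$ there is a $k$, independent of $n$, such that for any
separated $A,B\subseteq[M]^n$ some set $J$ of at most $k$ coordinates satisfies
\[
\E\big[(1_A)_J\,(1_B)_J\big]\le\eta .
\]
\end{theorem}

We first construct the function to which Lemma~\ref{lem:junta} will be applied.

\begin{lemma}\label{lem:dist}
If $A,B\subseteq[M]^n$ are separated, then some $h:[M]^n\to[0,1]$ equals $0$ on
$A$, equals $1$ on $B$, and satisfies $\sum_i\|D_ih\|_1\le M$.
\end{lemma}

\begin{proof}
For $\theta\in\R^n$, let $F(\theta)$ be the $\ell_\infty$ distance from $\theta$
to $A+[0,1]^n$, truncated at $1$:
\[
F(\theta)=\min\Big\{1,\ \min_{a\in A}\,\max_i\,\max\{0,\ a_i-\theta_i,\ \theta_i-a_i-1\}\Big\}.
\]
Then $F=0$ on $A+[0,1]^n$, and separation gives $F=1$ on $B+[0,1]^n$. So for
every $u\in[0,1]^n$, the function $h^u(z)=F(z+u)$ takes the required values on
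$A$ and $B$.

The function $F$ is continuous and piecewise affine, and each piece has the form
$c$ or $c\pm\theta_i$. Hence $\sum_i|\partial_iF|\le1$ almost everywhere.
Moreover, $|D_ih^u(z)|\le\int_0^M|\partial_iF|\,d\theta_i$, where the integral
runs along the line through $z+u$ in direction $i$. For uniform $z$ and $u$, the
point $z+u$ is uniform in $[0,M]^n$, so
\[
\E_u\sum_i\|D_ih^u\|_1\le M\,\E_{\theta\in[0,M]^n}\sum_i|\partial_iF(\theta)|\le M .
\]
Take $h=h^u$ for a point $u$ at which the sum is at most its average.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Take $h$ from Lemma~\ref{lem:dist}, and $J$ from Lemma~\ref{lem:junta} with
$q=C=M$. Any $a,b,c\in[0,1]$ satisfy $ab\le ac+b(1-c)$. Using this with $c=h_J$,
which depends only on the coordinates in $J$, we get
\begin{align*}
\E\big[(1_A)_J(1_B)_J\big]&\le\E[1_A\,h_J]+\E[1_B\,(1-h_J)]\\
&=\E[1_A\,(h_J-h)]+\E[1_B\,(h-h_J)]\le\|h-h_J\|_1\le\eta.\qedhere
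\end{align*}
\end{proof}

\section{Approximate Coloring}

Section~\ref{sec:lc} recalls the conjectures, and Section~\ref{sec:walks} gives
the change of variables for each constraint type. After that, the three cases
are treated together.

\subsection{Label-cover problems}\label{sec:lc}

A label-cover instance $G$ consists of a graph $(V,E)$, possibly with parallel
edges, and a relation $\psi_e\subseteq\{1,\ldots,R\}^2$ for each edge $e=(u,v)$.
A \emph{$t$-labeling} gives each vertex $v$ a list $L(v)$ of at most $t$ labels.
It \emph{satisfies} $e$ if $L(u)\times L(v)$ meets $\psi_e$. Let $\isat_t(G)$ be
the maximum of $|U|/|V|$ over the sets $U\subseteq V$ for which some
$t$-labeling satisfies every edge inside $U$. An empty list can always be
replaced by a singleton, so $\isat_1$ refers to ordinary labelings, and
$\isat_1(G)=1$ means that $G$ is satisfiable.

We consider three \emph{patterns} $P\subseteq\{1,\ldots,d\}^2$, each with its
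own number of colors $q$:
\[
\begin{array}{c|c|l|c}
\text{name}&d&P&q\\ \hline
\oneone&1&\{(1,1)\}&3\\
\twotwo&2&\{(1,1),(1,2),(2,1),(2,2)\}&4\\
\fish&2&\{(1,1),(1,2),(2,1)\}&3
\end{array}
\]
Let $R=dn$, and split the labels into $n$ consecutive \emph{blocks} of size $d$.
A relation is a \emph{$P$-constraint} if, after a permutation of the labels on
each side, it consists of one copy of $P$ between the two $i$th blocks for each
$i$. The following are Conjectures 4.6--4.8 of \cite{DMR}.

\begin{conjecture}[$P$ conjecture]\label{conj}
Let $\eps>0$ and $t\ge1$. Let $\zeta>0$ if $P$ is $\oneone$, and $\zeta=0$
otherwise. Then for some $R$ it is NP-hard to distinguish
$\isat_1(G)\ge1-\zeta$ from $\isat_t(G)<\eps$, on instances $G$ with $R$ labels
and only $P$-constraints.
\end{conjecture}

\subsection{Walks}\label{sec:walks}

Call two words $x,y\in[q]^d$ \emph{compatible} if $x_a\ne y_b$ for all
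$(a,b)\in P$. For our patterns this relation is symmetric. The next lemma takes
the place of the noise operators of \cite{DMR}; it is obtained by walking along
their transitions.

\begin{lemma}\label{lem:walk}
For each of the three patterns there are $M$ and maps $X,Y:[M]\to[q]^d$ such
that:
\begin{enumerate}
\item[(i)] $X(z)$ and $Y(z')$ are compatible whenever $|z-z'|\le1$;
\item[(ii)] for uniform $z$, each of $X(z)$ and $Y(z)$ is uniform;
\item[(iii)] if $H,H'\subseteq\{1,\ldots,d\}$ and $H\times H'$ misses $P$, then
for uniform $z$ the restrictions $X(z)|_H$ and $Y(z)|_{H'}$ are independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Define words $w_0,w_1,\ldots$ by the table below and the rule that $w_{j+p}$ is
$w_j$ with $1$ added to every letter modulo $q$.
\[
\begin{array}{c|c|l|c|c}
&p&w_0,\ldots,w_{p-1}&w_p&M\\ \hline
\oneone&1&0&1&6\\
\twotwo&8&00,\ 31,\ 02,\ 33,\ 21,\ 03,\ 12,\ 30&11&32\\
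\fish&3&00,\ 12,\ 02&11&18
\end{array}
\]
Consecutive words are compatible, and $w_M=w_0$. Of the two words $w_z,w_{z+1}$,
let $X(z)$ be the one with even index and $Y(z)$ the one with odd index. If
$|z-z'|\le1$, then the indices of $X(z)$ and $Y(z')$ have opposite parity and
differ by at most $2$. So they are consecutive, which proves (i).

For (ii), we check that the even indices below $M$ list every word once, and
that the odd ones do too. For $\oneone$ and $\fish$, the sequence has odd period
$M/2$, and one period lists every word once. For $\twotwo$, the second letter
minus the first equals $0,2,3,1$ modulo $4$ on $w_0,w_2,w_4,w_6$, and $2,0,3,1$
on $w_1,w_3,w_5,w_7$. So the shifts of either quadruple give all $16$ words.

Part (iii) is trivial if $H$ or $H'$ is empty. The only other case is $\fish$
with $H=H'=\{2\}$. Here the second letters of $w_0,\ldots,w_9$ are
$0,2,2,1,0,0,2,1,1,0$. Among these nine steps, $00,11,22$ occur once each and
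$02,21,10$ twice each. The next nine steps repeat them with the roles of $X$ and
$Y$ exchanged. Hence $(X(z)_2,Y(z)_2)$ takes each of its nine values twice.
\end{proof}

\subsection{The reduction}

Fix a pattern $P$ and an instance $G$ with $P$-constraints. The graph $[G]$ has
vertex set $V\times[q]^R$. For each edge $e=(u,v)$ of $G$, it joins $(u,x)$ to
$(v,y)$ whenever
\[
x_a\ne y_b\quad\text{for all }(a,b)\in\psi_e .
\]
For fixed $R$, this graph can be built in polynomial time.

\begin{theorem}\label{thm:red}
For every $\eps>0$ there is a $t$, independent of $G$ and $R$, such that:
\begin{itemize}
\item (Completeness) $[G]$ has a $q$-colorable induced subgraph of relative size
$\isat_1(G)$.
\item (Soundness) If $[G]$ has an independent set of relative size at least
$2\eps$, then $\isat_t(G)\ge\eps$.
\end{itemize}
\end{theorem}

To deduce Theorem~\ref{thm:main}, apply Conjecture~\ref{conj} with these $\eps$
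and $t$. Positive instances give graphs that are $q$-colorable after deleting at
most a $\zeta$ fraction of the vertices, and negative instances give graphs with
no independent set of relative size $2\eps$. Here $\eps$ is arbitrarily small,
and $\zeta$ is arbitrarily small in (a) and zero in (b) and (c).
Appendix~\ref{app:khot} supplies the link to Khot's conjectures.

\subsection{Completeness of the reduction}

Suppose that a labeling $\ell$ satisfies every edge inside $U\subseteq V$. For
$v\in U$, give $(v,x)$ the color $x_{\ell(v)}$. If $u,v\in U$ and $(u,x),(v,y)$
are joined because of $e$, then $(\ell(u),\ell(v))\in\psi_e$, and so
$x_{\ell(u)}\ne y_{\ell(v)}$.

\subsection{Soundness of the reduction}

Take $M,X,Y$ from Lemma~\ref{lem:walk}. Put $\eta=\eps^2/4$, take $k$ from
Theorem~\ref{thm:sep}, and set $t=\lceil2k/\eta^2\rceil$.

Let $S$ be an independent set of relative size at least $2\eps$. For $v\in V$,
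let $f^v:[q]^R\to\{0,1\}$ be the indicator of $\{x:(v,x)\in S\}$. The set
$U=\{v:\E f^v\ge\eps\}$ has size at least $\eps|V|$. Let $L(v)$ be the set given
by Lemma~\ref{lem:list} for $f^v$, with parameters $2k$ and $\eta$. This is a
$t$-labeling, and we claim that it satisfies every edge inside $U$.

Suppose that an edge $e=(u,v)$ inside $U$ is not satisfied, and write $f=f^u$,
$g=f^v$. Rename the labels of $u$ and of $v$ so that $\psi_e$ consists of one
copy of $P$ in each block. For $z\in[M]^n$, define two points of $[q]^R$ by
\[
x(z)=(X(z_1),\ldots,X(z_n)),\qquad y(z)=(Y(z_1),\ldots,Y(z_n)),
\]
and let
\[
A=\{z:f(x(z))=1\},\qquad B=\{z:g(y(z))=1\}.
\]
If $\max_i|z_i-z'_i|\le1$, then $(u,x(z))$ and $(v,y(z'))$ are adjacent by
Lemma~\ref{lem:walk}(i). Since $S$ is independent, $A$ and $B$ are separated.

Take $J$ from Theorem~\ref{thm:sep}, and let $I$ be the union of the blocks
indexed by $J$, so that $|I|\le2k$. Let $z$ be uniform, and write $x=x(z)$,
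$y=y(z)$. By Lemma~\ref{lem:walk}(ii), each of $x,y$ is uniform. Conditioning on
$(z_i)_{i\in J}$ fixes its coordinates in $I$ and leaves the rest uniform. Thus
$(1_A)_J(z)=f_I(x)$ and $(1_B)_J(z)=g_I(y)$, and so
$\E[f_I(x)g_I(y)]\le\eta$. All these functions take values in $[0,1]$, so the
choice of the lists gives
\begin{equation}\label{eq:small}
\E\big[f_{I\cap L(u)}(x)\,g_{I\cap L(v)}(y)\big]
\le\eta+\|f_I-f_{I\cap L(u)}\|_2+\|g_I-g_{I\cap L(v)}\|_2\le3\eta .
\end{equation}

On the other hand, $L(u)\times L(v)$ misses $\psi_e$. By
Lemma~\ref{lem:walk}(iii) in each block, and the independence of the $z_i$, the
restrictions $x|_{L(u)}$ and $y|_{L(v)}$ are independent. So the left side of
\eqref{eq:small} equals $\E f\cdot\E g\ge\eps^2=4\eta$. This contradiction
proves Theorem~\ref{thm:red}. \qed

\appendix

\section{Starting from Khot's Conjectures}\label{app:khot}

A \emph{$d$-to-$1$ game} $\Gamma$ consists of disjoint finite sets
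$\mathcal X,\mathcal Y$, a rational probability distribution on
$\mathcal X\times\mathcal Y$, and a $d$-to-$1$ map
$\pi_{xy}:\{1,\ldots,R\}\to\{1,\ldots,R/d\}$ for each pair $(x,y)$. Its value
$\val(\Gamma)$ is the maximum of $\Pr[\pi_{xy}(\ell(x))=\ell(y)]$ over labelings
$\ell$. The Unique Games conjecture says that for $d=1$ and all
$\zeta,\gamma>0$, there is an $R$ for which $\val(\Gamma)\ge1-\zeta$ is NP-hard
to distinguish from $\val(\Gamma)\le\gamma$. The $2$-to-$1$ conjecture says the
same with $d=2$ and $\zeta=0$.

By the next lemma, these imply the $\oneone$ and $\twotwo$ conjectures
respectively. The construction merges the four transformations of
\cite[Appendix~A]{DMR}, which go back to \cite{KR}.

\begin{lemma}
Fix $d\in\{1,2\}$ and $t\ge1$. From a $d$-to-$1$ game $\Gamma$ one can compute in
polynomial time an instance $G$ with $R$ labels and
$d{\leftrightarrow}d$-constraints such that
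\[
1-\isat_1(G)\le2(t+1)(1-\val(\Gamma))
\qquad\text{and}\qquad
\isat_t(G)\le dt^3(t+1)\,\val(\Gamma).
\]
\end{lemma}

\begin{proof}
A \emph{star} is a tuple $s=(x,y_0,\ldots,y_t)$, with center $x\in\mathcal X$
and leaves $y_j\in\mathcal Y$. Let $N$ be the number of stars. Let $p(s)$ be the
probability of $s$ when $x$ is drawn from its marginal distribution and the
$y_j$ are drawn independently given $x$. The vertex set $V$ contains
$\lfloor2Np(s)\rfloor$ copies of each star $s$. Then $|V|\ge N$, so these copies
form at most a $2p(s)$ fraction of $V$. For any two distinct vertices, with
centers $x$ and $x'$, and any common leaf $y$, add the constraint
$\{(a,b):\pi_{xy}(a)=\pi_{x'y}(b)\}$.

For the first inequality, take an optimal labeling of $\Gamma$ and give each
vertex the label of its center. The stars with a violated pair $(x,y_j)$ have
total probability at most $(t+1)(1-\val(\Gamma))$. Once their copies are
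removed, all remaining constraints are satisfied.

For the second, let $L$ be a $t$-labeling with nonempty lists that satisfies
every edge inside a set $U$ of relative size $\eps$. For each $y$, choose a
vertex $v\in U$ with leaf $y$, and put $B(y)=\pi_{xy}(L(v))$, where $x$ is the
center of $v$. If there is no such vertex, put $B(y)=\{1\}$. For all $x,y$, let
$C(x,y)=\pi_{xy}^{-1}(B(y))$, a set of size at most $dt$.

If $v\in U$ is a copy of $(x,y_0,\ldots,y_t)$, then $L(v)$ meets each
$C(x,y_j)$: either $v$ is the vertex chosen for $y_j$, or it shares a satisfied
constraint with that vertex through $y_j$. As $|L(v)|\le t$, two of these $t+1$
sets intersect. The stars with a copy in $U$ have total probability at least
$\eps/2$, so symmetry and a union bound give
\[
\Pr\big[C(x,y_0)\cap C(x,y_1)\ne\emptyset\big]\ge\frac{\eps}{t(t+1)} .
\]
Now label each $y$ by a random element of $B(y)$. Label each $x$ by drawing
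$y_0$ given $x$ and taking a random element of $C(x,y_0)$. A random pair
$(x,y_1)$ is satisfied with probability at least
$\frac{\eps}{t(t+1)}\cdot\frac1{dt}\cdot\frac1t$.
\end{proof}

\section{The Sharp Inequality for Noise Operators}\label{app:noise}

Nothing above depends on this appendix. Let $T$ be a symmetric Markov operator
on $[q]$, and suppose that its norm $\rho$ on functions of mean zero is less
than $1$. Let $x\in[q]^n$ be uniform, and obtain $y$ by applying $T$ to each
coordinate independently. Write $I_i^{\le k}(f)=\|(D_if)^{\le k}\|_2^2$ and
$f^{>k}=f-f^{\le k}$. Let $\Lambda(u,v)$ be the probability that two standard
Gaussians with correlation $\rho$ lie below their $u$- and $v$-quantiles,
respectively.

\begin{theorem}[{\cite[Theorem 3.1]{DMR}}]\label{thm:noise}
For every $\eps>0$ there are $\delta>0$ and $k$, independent of $n$, with the
following property. If $f,g:[q]^n\to[0,1]$ have means $\mu,\nu$, and
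$\min(I_i^{\le k}(f),I_i^{\le k}(g))<\delta$ for all $i$, then
\[
\mu-\Lambda(\mu,1-\nu)-\eps\ \le\ \E[f(x)g(y)]\ \le\ \Lambda(\mu,\nu)+\eps .
\]
\end{theorem}

We use the induction of \cite{DMN}, with one change. Their error in one
coordinate is the sum of two third moments, and we show that the minimum will
do. This removes the need for a separate argument about common influential
coordinates.

The case $\rho=0$ is trivial, so let $\rho>0$, and let $\eps<1/2$. Write
$\Phi,\varphi$ for the normal distribution function and density, and
$u=\Phi(\sigma)$, $v=\Phi(\tau)$. Then
$\Lambda_u=\Phi\big((\tau-\rho\sigma)/\sqrt{1-\rho^2}\big)$, and symmetrically
for $\Lambda_v$. Differentiating again gives, as in \cite{MN},
\begin{equation}\label{eq:hess}
\Lambda_{uv}>0,\qquad
\Lambda_{uu}=-\rho\,\frac{\varphi(\tau)}{\varphi(\sigma)}\,\Lambda_{uv},\qquad
\Lambda_{vv}=-\rho\,\frac{\varphi(\sigma)}{\varphi(\tau)}\,\Lambda_{uv}.
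\end{equation}
So $\Lambda$ is concave and $1$-Lipschitz in each variable. Since
$\Lambda(0,v)=0$ and $\Lambda(1,v)=v$, we also have $\Lambda(u,v)\ge uv$.

\begin{lemma}\label{lem:step}
There is a $C=C(q,\rho,\eps)$ with the following property. If $a,b:[q]\to\R$
have mean zero, and $u+a$ and $v+b$ take values in $[\eps,1-\eps]$, then
\[
\Delta:=\E\,\Lambda\big(u+a(x_1),v+b(y_1)\big)-\Lambda(u,v)\le C\min(\E|a|^3,\E|b|^3).
\]
\end{lemma}

\begin{proof}
On $[\eps,1-\eps]^2$ the function $\Lambda$ is smooth, and
$\Lambda_{uu},\Lambda_{vv}\le-2c$ for some $c>0$. Expand $\Delta$ by Taylor's
theorem. The linear part vanishes. The quadratic part is nonpositive, by
\eqref{eq:hess} and $\E[a(x_1)b(y_1)]\le\rho\|a\|_2\|b\|_2$. Hence
$\Delta\le C_1(\E|a|^3+\E|b|^3)$.

Next, boundedness of $\Lambda_{uv}$ gives
\[
\Lambda(u+a,v+b)\le\Lambda(u+a,v)+\Lambda(u,v+b)-\Lambda(u,v)+C_2|ab|,
\]
and so $\Delta\le C_2\|a\|_2\|b\|_2-c\|a\|_2^2-c\|b\|_2^2$. Thus either
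$\Delta\le0$, or $\|a\|_2$ and $\|b\|_2$ are within a factor $C_2/c$ of each
other. In the second case $\E|a|^3$ and $\E|b|^3$ are also within a constant
factor, since all norms on $\R^q$ are equivalent, and the first bound gives the
claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noise}]
The lower bound is the upper bound for $1-g$, and it suffices to prove the upper
bound with error $O(\eps)$. Take the $\alpha_j$ to be eigenvectors of $T$, and
choose $0<\lambda<1$ with $\rho^j(1-\lambda^{2j})\le\eps$ for all $j\ge0$.
Average $f$ and $g$ over resampling each coordinate with probability
$1-\lambda$. This multiplies the terms of degree $j$ by $\lambda^j$, so by
Cauchy--Schwarz it changes $\E[f(x)g(y)]$ by at most $\eps$. Then replace $f$ by
$\eps+(1-2\eps)f$, and likewise for $g$, which changes each side by at most
$2\eps$. Neither step increases any $I_i^{\le k}$. We may therefore assume that
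$f,g$ take values in $[\eps,1-\eps]$ and that
$\|f^{>k}\|_2,\|g^{>k}\|_2\le\lambda^k$.

Let $a_i=f_{\{1,\ldots,i\}}-f_{\{1,\ldots,i-1\}}$, and define $b_i$ from $g$ in
the same way. Reveal the pairs $(x_i,y_i)$ one at a time, and apply
Lemma~\ref{lem:step} conditionally at each step. This gives
\begin{equation}\label{eq:tele}
\E[f(x)g(y)]\le\E\,\Lambda(f(x),g(y))
\le\Lambda(\mu,\nu)+C\sum_i\min(\E|a_i|^3,\E|b_i|^3).
\end{equation}
The function $a_i$ consists of the terms of $f$ whose support has maximum $i$,
so $\|a_i^{\le k}\|_2^2\le I_i^{\le k}(f)$. At each point we have $|a_i|\le1$,
and one of $|a_i^{\le k}|,|a_i^{>k}|$ is at least $|a_i|/2$. Hence
$|a_i|^3\le8|a_i^{\le k}|^3+4|a_i^{>k}|^2$. If $I_i^{\le k}(f)<\delta$, then
Lemma~\ref{lem:bonami} yields
\[
\E|a_i|^3\le8K^k\sqrt\delta\,\|a_i\|_2^2+4\|a_i^{>k}\|_2^2 .
\]
Otherwise $I_i^{\le k}(g)<\delta$, and the same bound holds for $b_i$. By
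orthogonality, the sum in \eqref{eq:tele} is at most
$16K^k\sqrt\delta+8\lambda^{2k}$. Choosing first $k$ and then $\delta$ makes
this at most $\eps/C$.
\end{proof}

\end{document}
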